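\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vj}{\mathbf j}
\newcommand{\vf}{\mathbf f}
\newcommand{\vF}{\mathbf F}
\newcommand{\vG}{\mathbf G}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\tS}{\mathbb S}
\newcommand{\tT}{\mathbb T}
\newcommand{\tD}{\mathbb D}
\newcommand{\tI}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

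\begin{document}

\title{A one-parameter construction of weak and variational entropy solutions
for steady flow of a compressible reactive mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Piasecki and Pokorn\'y on
steady flows of a heat conducting reactive gas mixture: variational entropy
solutions exist for $\gamma>1$, and weak solutions for $\gamma>\frac43$. One
approximation parameter replaces five, one test function gives the local pressure
estimate in the whole domain, and a pointwise variance bound replaces the
oscillations defect measure. The admissible growth of the transport coefficients
becomes slightly more general.
\end{abstract}

\section{Introduction}

The steady motion of a gas made of $n$ reacting species is governed by the
compressible Navier--Stokes--Fourier system coupled with a cross-diffusion system
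for the mass fractions. For equal molar masses, Piasecki and Pokorn\'y \cite{PP}
showed that this problem can be solved for large data and any adiabatic exponent
$\gamma>1$. Our aim is to reach their theorem by a simpler route.

The unknowns are the density $\vr$, the velocity $\vu$, the temperature $\vt$ and
the vector $Y$ of mass fractions, which takes values in
$\mathcal K=\{Y\in[0,1]^n:\sum_kY_k=1\}$. In a bounded domain $\Omega\subset\R^3$
of class $C^2$ we solve
\begin{equation}\label{sys}
\begin{gathered}
\Div(\vr\vu)=0,\qquad \Div(\vr\vu\otimes\vu)-\Div\tS+\nabla\pi=\vr\vf,\\
\Div\big((\vr E+\pi)\vu+\mathbf Q-\tS\vu\big)=\vr\vf\cdot\vu,\\
\Div(\vr Y_k\vu+\vF_k)=\omega_k,\qquad k=1,\dots,n,
\end{gathered}
\end{equation}
together with
\begin{equation}\label{bc}
\vu=\mathbf 0,\quad \vF_k\cdot\mathbf n=0,\quad
\mathbf Q\cdot\mathbf n=L(\vt-\vt_0)\quad\text{on }\partial\Omega,
\qquad \iO\vr=M .
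\end{equation}
The data are constants $L,M>0$, a force $\vf\in L^\infty(\Omega)$ and an outer
temperature $\vt_0\in L^1(\partial\Omega)$ with $\operatorname{ess\,inf}\vt_0>0$.
The assumptions below follow from those of \cite{PP}. Where \cite{PP} leaves a
point implicit (the class of the data, the uniformity in $Y$ of the bounds on the
diffusion matrix), we follow the sequel \cite{PP2}.

\subsection{Thermodynamic relations}

\noindent{\bf Pressure and energy.}
With $\gamma>1$ and constant specific heats $c_k=c_{vk}$,
\[
\pi=\vr^\gamma+\vr\vt,\qquad
E=\frac12|\vu|^2+\frac{\vr^{\gamma-1}}{\gamma-1}+\vt\sum_kc_kY_k .
\]

\noindent{\bf Entropy.}
We write $\tau=\log\vt$ throughout and put
\[
s=\sum_kY_k(c_k\tau-\log Y_k)-\log\vr,\qquad \zeta_k=c_k+1-c_k\tau+\log Y_k .
\]
Thus $s$ is the specific entropy and $\vt(\zeta_k+\log\vr)$ is the Gibbs function
of the $k$-th species.

\medskip\noindent{\bf Production rates.}
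The $\omega_k(\vr,\vt,Y)$ are bounded and continuous on
$[0,\infty)\times(0,\infty)\times\mathcal K$. For some $r_0>0$,
\begin{equation}\label{om}
\sum_k\omega_k=0,\qquad \omega_k\ge-CY_k^{r_0},\qquad
\omega\cdot\zeta\le0\ \text{ if $\vr$ and all $Y_k$ are positive}.
\end{equation}

\subsection{Transport fluxes}

\noindent{\bf Stress and heat flux.} We take
\[
\tS=\mu\Big(\nabla\vu+\nabla\vu^t-\frac23\Div\vu\,\tI\Big)+\nu\Div\vu\,\tI,\qquad
\mathbf Q=\vt\sum_k(c_k+1)\vF_k-\kappa\nabla\vt,
\]
where $\mu,\nu,\kappa$ are continuous functions of $\vt>0$ and, with $c,C>0$,
\[
c(1+\vt)\le\mu\le C(1+\vt),\quad 0\le\nu\le C(1+\vt),\quad
c(1+\vt^m)\le\kappa\le C(1+\vt^m).
\]
Expanding the square $|\nabla\vu+\nabla\vu^t-\frac23\Div\vu\,\tI|^2$ and
integrating by parts gives
\begin{equation}\label{korn}
\iO\frac{\tS(\vt,\nabla\vu):\nabla\vu}{1+\vt}\ge c\iO|\nabla\vu|^2
\qquad\text{for }\vu\in W^{1,2}_0(\Omega).
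\end{equation}

\noindent{\bf Diffusion flux.}
Let $\vF_k=-Y_k\sum_lD_{kl}(\vt,Y)\nabla Y_l$ and $U=(1,\dots,1)$. When all $Y_k$
are positive, the matrix $\tD=(D_{kl})$ is symmetric, and for some $a\ge0$
\begin{equation}\label{D}
\tD Y=0,\qquad \xi\cdot\tD\xi\ge c|\xi|^2\ \text{ for }\xi\in U^\perp,\qquad
|Y_kD_{kl}|\le C(1+\vt^a).
\end{equation}
The functions $Y_kD_{kl}$ are continuous on $(0,\infty)\times\mathcal K$. It
follows that $\tD$ is positive semidefinite and $\sum_k\vF_k=\mathbf 0$. With
$\tD\nabla Y:\nabla Y=\sum_{k,l}D_{kl}\nabla Y_k\cdot\nabla Y_l$, the
Cauchy--Schwarz inequality for $\tD$ yields
\begin{equation}\label{Fb}
|\vF_k|^2\le Y_k^2D_{kk}\,\tD\nabla Y:\nabla Y\le CY_k(1+\vt^a)\,\tD\nabla Y:\nabla Y.
\end{equation}

\subsection{Entropy production rate}

The entropy production rate and the entropy flux are
\begin{align*}
\sigma&=\frac{\tS:\nabla\vu}{\vt}+\kappa|\nabla\tau|^2+\tD\nabla Y:\nabla Y-\omega\cdot\zeta,\\
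\mathbf J&=\vr s\vu-\kappa\nabla\tau+\sum_k(c_k\tau-\log Y_k)\vF_k .
\end{align*}
If $\vr$ and all $Y_k$ are positive, each of the four terms of $\sigma$ is
nonnegative. Otherwise we use the convention $0\log0=0$, and we omit from
$\tD\nabla Y:\nabla Y$ the indices $k$ with $Y_k=0$. Recall that $\nabla Y_k=0$
a.e.\ on $\{Y_k=0\}$.

\section{Weak and variational entropy solutions. Main result}

We look for solutions such that $\vr\ge0$, $\iO\vr=M$, $\vt>0$ a.e., and, for some
$p>1$,
\begin{equation}\label{class}
\begin{gathered}
\vr^\gamma,\ \vr\vt,\ \vr|\vu|^2\in L^p(\Omega),\qquad \vu\in W^{1,2}_0(\Omega),
\qquad Y\in W^{1,2}(\Omega;\mathcal K),\\
\log\vt,\ \vt^{m/2}\in W^{1,2}(\Omega),\qquad
\vt\in L^{3m}(\Omega)\cap W^{1,\min\{2,\frac{3m}{m+1}\}}(\Omega).
\end{gathered}
\end{equation}
In both definitions every term under an integral sign has to be integrable.

\begin{df}
Functions $(\vr,\vu,\vt,Y)$ as in \eqref{class}, with $p\ge\frac65$, form a weak
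solution to \eqref{sys}--\eqref{bc} if, for all $\psi\in C^\infty(\overline\Omega)$,
$\vphi\in C^\infty_0(\Omega)$ and all $k$,
\begin{gather}
\iO\vr\vu\cdot\nabla\psi=0,\qquad
\iO(\vr Y_k\vu+\vF_k)\cdot\nabla\psi+\omega_k\psi=0,\label{wmass}\\
\iO(\tS-\vr\vu\otimes\vu-\pi\tI):\nabla\vphi=\iO\vr\vf\cdot\vphi,\label{wmom}\\
\iO\big((\vr E+\pi)\vu+\mathbf Q-\tS\vu\big)\cdot\nabla\psi+\vr\vf\cdot\vu\,\psi
=\ib L(\vt-\vt_0)\psi.\label{wen}
\end{gather}
\end{df}

\begin{df}
Functions $(\vr,\vu,\vt,Y)$ as in \eqref{class} form a variational entropy solution
if they satisfy \eqref{wmass} and \eqref{wmom}, the identity \eqref{wen} for
$\psi\equiv1$, and
\begin{equation}\label{went}
\iO\sigma\psi+\mathbf J\cdot\nabla\psi+\ib L\Big(\frac{\vt_0}{\vt}-1\Big)\psi\le0
\qquad\text{for }0\le\psi\in C^\infty(\overline\Omega).
\end{equation}
\end{df}

The pair $(\vr,\vu)$ is a renormalized solution of the continuity equation if
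\begin{equation}\label{ren}
\iO b(\vr)\vu\cdot\nabla\psi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\psi=0
\end{equation}
for all $\psi\in C^\infty(\overline\Omega)$ and all $b\in C^1([0,\infty))$ with
$b'$ of compact support. Cutting off $b'$ near zero extends \eqref{ren} to
functions $b$ which are only continuous at zero, whenever the integrand is
integrable.

\begin{thm}\label{main}
Let $\gamma>1$, $m>\max\{\frac23,\frac{2\gamma}{9(\gamma-1)}\}$ and $a<3m$. Then
\eqref{sys}--\eqref{bc} has a variational entropy solution for which $(\vr,\vu)$
is renormalized. In \eqref{class} one may take any $p$ with
\begin{equation}\label{p}
1<p\le q:=\frac{6m}{3m+2},\qquad p<\frac{3\gamma}{\gamma+3-\alpha},\qquad
\text{where }\ \alpha:=\frac3{q'+1}=\frac{9m-6}{9m-2}.
\end{equation}
If moreover $\gamma>\frac43$, $m>\max\{1,\frac{2\gamma}{3(3\gamma-4)}\}$ and
$a<3m-2$, this solution is also a weak solution.
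\end{thm}

Since $3-\alpha=\frac{18m}{9m-2}$, the first condition on $m$ says exactly that
\eqref{p} admits some $p$, and the second that it admits some $p>\frac65$.
Theorem~1 of \cite{PP} assumes $m>\max\{\frac23,\frac2{3(\gamma-1)}\}$ and
$a<\frac{3m}2$ in the first part. In the second part it has the same conditions on
$\gamma$ and $m$, and $a<\frac{3m-2}2$. These hypotheses imply ours, because
$\frac{2\gamma}{9(\gamma-1)}$ is at most $\frac2{3(\gamma-1)}$ for $\gamma\le3$ and
at most $\frac23$ for $\gamma\ge\frac32$.

\begin{rmk}\rm
The relations \eqref{wmass}--\eqref{went} are those of \cite{PP}, and
\eqref{class}, \eqref{p} contain all the regularity established there (see
Sections 5.1.2 and 5.2.1 of \cite{PP}). The definitions printed in \cite{PP} list
more than this in two places: $\vt\in W^{1,2}$ for weak solutions, and
$\vr,\vr\vu\in L^{6/5}$ for renormalized variational entropy solutions. Our
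solution has the first property if $m\ge2$. It has the second if
$p\ge\frac{3(\gamma+1)}{5\gamma}$, which covers $\gamma\ge\frac32$ and all weak
solutions. For the remaining parameters these two properties are proved neither in
\cite{PP} nor here. They are not needed to give a meaning to any term.
\end{rmk}

The theory of large steady solutions starts with Lions \cite{Li}. Local pressure
estimates were developed in \cite{PS,BN,FSW,PW} and carried over to heat conducting
fluids by Novotn\'y and Pokorn\'y \cite{NP1,NP2}, who introduced steady variational
entropy solutions; see the survey \cite{MPZ}. The present model was first solved in
\cite{GPZ}. The proof in \cite{PP} takes from \cite{GPZ} an approximation with five
parameters, uses three test functions for the pressure, and proves compactness of
the density twice. We know of no other proof of that theorem. Later papers treat
other boundary conditions or constitutive laws: \cite{PP2,GP} again use five
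parameters, and \cite{BJPZ,KPPS} require $\gamma>\frac32$.

Our argument differs from \cite{PP} at three points.
\begin{itemize}
\item All quantities are transported by one solenoidal flux
$\vr\vu-\ep\nabla\vr$. The energy and entropy balances then survive as exact
identities, and a single limit $\ep\to0$ suffices.
\item The boundary test function is attached to a level surface of a defining
function of $\Omega$. It then works for every ball, wherever its centre lies.
\item The molecular pressure $\vr\vt$ offsets the growth of the viscosities, so the
effective viscous flux identity bounds the variance of the density pointwise. This
removes the condition $m>\frac2{3(\gamma-1)}$. The identity itself is obtained
without commutators of Riesz operators.
\end{itemize}
Several ideas are borrowed. The modified mass flux is that of Brenner's model
\cite{FV}. Entropy variables are used as in \cite{Ju,BJPZ}. Lemma~\ref{dens} is a
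variant of a result of \cite{DV}, and Proposition~\ref{exist} uses the Galerkin
method for pseudomonotone operators \cite{JLL}. The test function in
Lemma~\ref{morrey} is a one-scale version of the boundary test function of
\cite{FSW,NP2}, and Lemma~\ref{trace} is a subcritical case of an inequality of
Adams \cite{Ad}. Section~\ref{strong} follows the plan of Lions \cite{Li} and
Feireisl \cite{Fe}. Young measures describe density oscillations also in
\cite{PS,LZ}, and a related use of the convexity of the free energy appears in
\cite{BJPZ}. The only results we quote are general facts of analysis, stated where
they are first needed.

\section{Approximation}

Fix $\ep\in(0,1)$. Let $\ell=3m$ if $m>1$ and $\ell=4$ otherwise, so that $\ell>3$.
In this section constants may depend on $\ep$.

We use the $L^r$ theory of the Neumann problem \cite[Section III.1]{Ga}. For
$1<r<\infty$ and $\mathbf h\in L^r(\Omega)$ there is a unique $w\in W^{1,r}(\Omega)$
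of zero mean with $\iO(\nabla w-\mathbf h)\cdot\nabla\psi=0$ for all smooth $\psi$,
and
\begin{equation}\label{neu}
\|w\|_{1,r}\le C(r,\Omega)\|\mathbf h\|_r .
\end{equation}
The density will be a function of the velocity.

\begin{lem}\label{dens}
For $\vu\in W^{1,2}_0(\Omega)$ there is a unique $\vr\in W^{1,5}(\Omega)$ with
$\iO\vr=M$ such that
\begin{equation}\label{cont}
\vj:=\vr\vu-\ep\nabla\vr\quad\text{satisfies}\quad
\iO\vj\cdot\nabla\psi=0\quad\text{for all }\psi\in W^{1,3/2}(\Omega).
\end{equation}
Moreover, $\vr>0$ a.e.\ and $\log\vr\in W^{1,2}(\Omega)$. If $\vu_i\wto\vu$ in
$W^{1,2}_0(\Omega)$, then $\vr_i\to\vr$ in $W^{1,5}(\Omega)$.
\end{lem}

\begin{proof}
Let $\vr\in W^{1,5}$ be any solution of \eqref{cont} which is positive somewhere.
Testing with $1/(\vr_++\eta)$, $0<\eta<1$, gives
$\ep\|\nabla\log(\vr_++\eta)\|_2\le\|\vu\|_2$. The functions $\log(\vr_++\eta)$ are
uniformly bounded on some ball, so they are bounded in $W^{1,2}$ by Poincar\'e's
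inequality. Hence $\vr>0$ a.e.\ and $\log\vr\in W^{1,2}$. In particular, a solution
of zero mean vanishes.

For $g\in C(\overline\Omega)$ let $K_\vu g$ be the solution $w$ in \eqref{neu} for
$\mathbf h=g\vu/\ep$ and $r=5$. The operator $K_\vu:C(\overline\Omega)\to W^{1,5}$
is compact on $C(\overline\Omega)$, and it depends continuously on $\vu\in L^5$ in
the operator norm. Our problem reads $\vr-K_\vu\vr=M/|\Omega|$. We have just shown
that $I-K_\vu$ is injective. By the Fredholm alternative it is invertible, and its
inverse is continuous in $\vu\in L^5$. Finally, $W^{1,2}_0$ embeds compactly in
$L^5$.
\end{proof}

We add a small artificial term to the pressure and set
\[
P(\vr)=\vr^\gamma+\ep\vr^{12},\quad \pi_\ep=P(\vr)+\vr\vt,\quad
H(\vr)=\int_0^\vr\frac{P'(t)}t\,{\rm d}t,\quad
\Xi=\ep P'(\vr)\frac{|\nabla\vr|^2}{\vr}.
\]
Let $\psi\in W^{1,\ell}(\Omega)$. Testing \eqref{cont} with $\psi(1-\log\vr)$ and
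with $\psi H(\vr)$ gives
\begin{align}
-\iO\psi\vr\Div\vu&=\iO\ep\psi\frac{|\nabla\vr|^2}\vr+(\ep\nabla\vr-\vj\log\vr)\cdot\nabla\psi,
\label{idlog}\\
\iO\psi\,\Xi&=\iO H(\vr)\,\vj\cdot\nabla\psi+\psi\,\vu\cdot\nabla P(\vr).\label{idH}
\end{align}

The unknown of the approximate problem is
\[
z=(\vu,\tau,v)\in X:=W^{1,2}_0(\Omega;\R^3)\times W^{1,\ell}(\Omega)\times
W^{2,2}(\Omega;U^\perp).
\]
It determines $\vr$ and $\vj$ through Lemma~\ref{dens}, and also
\[
\vt=e^\tau,\qquad
Y_k=\frac{e^{v_k+c_k(\tau-1)}}{\sum_le^{v_l+c_l(\tau-1)}},\qquad \vG_k=Y_k\vj+\vF_k .
\]
Thus $\vt$ and $Y_k$ are continuous and positive on $\overline\Omega$,
$Y\in\mathcal K$, $\sum_k\vG_k=\vj$, and $\zeta-v$ is a scalar multiple of $U$.
Since $\tD Y=0$,
\begin{equation}\label{ons}
\vF_k=-\sum_l\Lambda_{kl}(\nabla v_l+c_l\nabla\tau),\qquad
\Lambda_{kl}=Y_kY_lD_{kl},
\end{equation}
and the matrix $(\Lambda_{kl})$ is positive semidefinite. Put
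$(v,\chi)_\ep=\iO\ep\nabla^2v:\nabla^2\chi+\sqrt\ep\,v\cdot\chi$. The balances of
momentum, internal energy and species are represented by the forms
\begin{align*}
\mathcal M(\vphi)&=\iO\tS:\nabla\vphi-(\vj\cdot\nabla\vphi)\cdot\vu
-\pi_\ep\Div\vphi-\vr\vf\cdot\vphi,\\
\mathcal E(\phi)&=\iO\vt\Big(\kappa\nabla\tau+\ep|\nabla\tau|^{\ell-2}\nabla\tau
-\sum_kc_k\vG_k\Big)\cdot\nabla\phi\\
&\qquad-\iO(\tS:\nabla\vu-\vr\vt\Div\vu+\Xi)\phi+\ib L(\vt-\vt_0)\phi,\\
\mathcal Y(\chi)&=(v,\chi)_\ep-\iO\sum_k\big(\vG_k\cdot\nabla\chi_k+\omega_k\chi_k\big).
\end{align*}
We call $z$ an \emph{approximate solution} if
$\mathcal M(\vphi)=\mathcal E(\phi)=\mathcal Y(\chi)=0$ for all
$(\vphi,\phi,\chi)\in X$. By \eqref{cont} and \eqref{om}, $\mathcal Y(\psi U)=0$ for
every $z$ and every scalar $\psi$. So for an approximate solution $\mathcal Y$
vanishes on all of $W^{2,2}(\Omega;\R^n)$.

\subsection{Approximate energy and entropy balances}

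\begin{lem}\label{bal}
For every $z\in X$ and $\psi\in C^\infty(\overline\Omega)$,
\begin{align}
\mathcal M(\psi\vu)+\mathcal E(\psi)&=\ib L(\vt-\vt_0)\psi
-\iO\big(\mathbf W_\ep\cdot\nabla\psi+\vr\vf\cdot\vu\,\psi\big),\label{aen}\\
\mathcal E(-\psi/\vt)+\mathcal Y(\psi v)&=\iO\big(\sigma_\ep\psi+\mathbf J_\ep\cdot\nabla\psi\big)
+\ib L\Big(\frac{\vt_0}\vt-1\Big)\psi+(v,\psi v)_\ep,\label{aent}
\end{align}
where
\begin{align*}
\mathbf W_\ep&=\Big(\frac{|\vu|^2}2+H(\vr)+\vt\sum_kc_kY_k\Big)\vj+\vr\vt\vu
+\mathbf Q-\tS\vu-\ep\vt|\nabla\tau|^{\ell-2}\nabla\tau,\\
\sigma_\ep&=\sigma+\frac\Xi\vt+\ep\frac{|\nabla\vr|^2}\vr+\ep|\nabla\tau|^\ell,\qquad
\mathbf J_\ep=\mathbf J+\ep(1-s)\nabla\vr-\ep|\nabla\tau|^{\ell-2}\nabla\tau .
\end{align*}
\end{lem}

\begin{proof}
By \eqref{cont} with the test function $\frac12\psi|\vu|^2$, and by \eqref{idH},
\[
\iO\big(\vj\cdot\nabla(\psi\vu)\big)\cdot\vu=\iO\frac{|\vu|^2}2\vj\cdot\nabla\psi,\qquad
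-\iO P\Div(\psi\vu)=\iO\psi\,\Xi-H\vj\cdot\nabla\psi .
\]
So the terms $\psi\tS:\nabla\vu$, $\psi\vr\vt\Div\vu$ and $\psi\,\Xi$ cancel in
$\mathcal M(\psi\vu)+\mathcal E(\psi)$. What is left is \eqref{aen}.

In the terms of $\mathcal Y(\psi v)$ with $\vG_k$ and $\omega_k$ we may replace $v$
by $\zeta$, because $\zeta-v$ is parallel to $U$. As
$\vt\nabla(-\psi/\vt)=\psi\nabla\tau-\nabla\psi$, the terms with $\vG_k$ on the left
of \eqref{aent} add up to the integral of
\begin{multline*}
\sum_k\big(c_k\vG_k\cdot(\nabla\psi-\psi\nabla\tau)-\vG_k\cdot\nabla(\psi\zeta_k)\big)
=\sum_k\big((c_k\tau-\log Y_k-1)\vG_k\cdot\nabla\psi-\psi\vG_k\cdot\nabla\log Y_k\big)\\
=\Big((s+\log\vr-1)\vj+\sum_k(c_k\tau-\log Y_k)\vF_k\Big)\cdot\nabla\psi
+\psi\,\tD\nabla Y:\nabla Y .
\end{multline*}
Here we used $\sum_k\nabla Y_k=0$. The term $\vj\cdot\nabla\psi$ integrates to zero.
The term with $\vj\log\vr$ cancels when we insert \eqref{idlog} for
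$-\iO\psi\vr\Div\vu$. The other terms of $\mathcal E(-\psi/\vt)$ appear unchanged in
\eqref{aent}.
\end{proof}

\subsection{Existence of approximate solutions}

\begin{prop}\label{exist}
For every $\ep\in(0,1)$ there is an approximate solution.
\end{prop}

\begin{proof}
The function $w(\tau)=(1-e^{-\tau})/\tau$ is smooth and positive on $\R$. Define
$\mathcal A:X\to X^*$ by
\[
\mathcal A(z)[\vphi,\phi,\chi]=\mathcal M(\vphi)+\mathcal E\big(w(\tau)\phi\big)+\mathcal Y(\chi).
\]
Its zeros are the approximate solutions. By Lemma~\ref{dens}, and by \eqref{idH} for
the term with $\Xi$, the map $\mathcal A$ is bounded on bounded sets and
$z\mapsto\mathcal A(z)[y]$ is continuous for each $y\in X$.

\smallskip\noindent{\bf Step 1. Coercivity.}
Since $w(\tau)\tau=1-1/\vt$, Lemma~\ref{bal} with $\psi\equiv1$ gives
\[
\mathcal A(z)[z]=\iO\sigma_\ep+(v,v)_\ep+\ib L\Big(\vt+\frac{\vt_0}\vt-1-\vt_0\Big)
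-\iO\vr\vf\cdot\vu .
\]
By \eqref{korn}, the first three terms are at least
\[
c\big(\|\vu\|_{1,2}^2+\|\nabla\sqrt\vr\|_2^2+\|\nabla\tau\|_\ell^\ell
+\|\tau\|_{1,\partial\Omega}+\|v\|_{2,2}^2\big)-C .
\]
The last term is absorbed by Young's inequality, because
$\|\vr\|_{6/5}\le M^{3/4}\|\sqrt\vr\|_6^{1/2}\le C(1+\|\nabla\sqrt\vr\|_2)^{1/2}$.
Hence $\mathcal A(z)[z]>0$ when $\|z\|_X$ is large.

\smallskip\noindent{\bf Step 2. Compactness.}
Suppose $z_i\wto z$ and $\mathcal A(z_i)[z_i-z]\to0$. We show that $z_i\to z$. The
functions $\tau_i,v_i,Y_i,\vr_i$ converge uniformly, while $\nabla v_i$, $\vj_i$ and
$\vj_i\otimes\vu_i$ converge strongly in $L^2$. The terms of $\mathcal E$ in which
$\tau_i-\tau$ is not differentiated tend to zero, since their other factors are
bounded in $L^1$. Using \eqref{ons} we are left with
\begin{multline*}
\mathcal A(z_i)[z_i-z]=\iO\tS(\vt_i,\nabla\vu_i):\nabla(\vu_i-\vu)+(v_i,v_i-v)_\ep\\
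+\iO w(\tau_i)\vt_i\big(\tilde\kappa_i+\ep|\nabla\tau_i|^{\ell-2}\big)
\nabla\tau_i\cdot\nabla(\tau_i-\tau)+o(1),
\end{multline*}
where $\tilde\kappa_i=\kappa(\vt_i)+\sum_{k,l}c_kc_l\Lambda_{kl}(\vt_i,Y_i)>0$. If
$\nabla\vu_i,v_i,\nabla\tau_i$ are replaced by their limits in the first factors,
the three terms tend to zero by weak convergence. We subtract these expressions and
use \eqref{korn} and the monotonicity of $\xi\mapsto|\xi|^{\ell-2}\xi$. This gives
\[
\|\nabla(\vu_i-\vu)\|_2^2+\|v_i-v\|_{2,2}^2+\|\nabla(\tau_i-\tau)\|_\ell^\ell\to0 .
\]

\noindent{\bf Step 3. Conclusion.}
Take increasing finite-dimensional spaces $X_i$ whose union is dense in $X$. By
Step 1 and Brouwer's theorem there is a bounded sequence $z_i\in X_i$ such that
$\mathcal A(z_i)$ vanishes on $X_i$. Along a subsequence $z_i\wto z$. Moreover,
$\mathcal A(z_i)\wto0$ and $\mathcal A(z_i)[z_i]=0$. Step 2 gives $z_i\to z$, so
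$\mathcal A(z)=0$.
\end{proof}

\section{Estimates independent of $\ep$}

In this section $z$ is an approximate solution and constants do not depend on
$\ep$. We fix $p$ as in \eqref{p}. Note that $p\le q<2$ and, since $\alpha<1$, also
$p<\gamma$.

\subsection{Estimates from the entropy and energy balances}

The left-hand sides of \eqref{aen} and \eqref{aent} now vanish. Identity
\eqref{aent} with $\psi\equiv1$, together with \eqref{korn} and \eqref{D}, gives
\begin{multline}\label{est1}
\|\vu\|_{1,2}+\|Y\|_{1,2}+\|\sqrt\kappa\,\nabla\tau\|_2+\|\tD\nabla Y:\nabla Y\|_1
+\|\vt^{-1}\|_{1,\partial\Omega}\\
+\ep\iO\frac{|\nabla\vr|^2}\vr+\ep\|\nabla\tau\|_\ell^\ell+(v,v)_\ep\le C .
\end{multline}
In particular, $\nabla\tau$ and $\nabla\vt^{m/2}$ are bounded in $L^2$. Identity
\eqref{aen} with $\psi\equiv1$ gives
$\|\vt\|_{1,\partial\Omega}\le C(1+\|\vr\vu\|_1)$. On at least half of
$\partial\Omega$ the temperature does not exceed twice its boundary average. So the
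inequalities of Poincar\'e and Sobolev yield
\begin{equation}\label{est2}
\|\vt\|_{3m}\le C\|\vt^{m/2}\|_{1,2}^{2/m}\le C(1+\|\vr\vu\|_1),\qquad
\|\tS\|_q\le C(1+\|\vr\vu\|_1).
\end{equation}

Next we estimate the artificial mass flux. Testing \eqref{cont} with $\ep\vr$ gives
$\|\ep\nabla\vr\|_2^2=-\frac\ep2\iO\vr^2\Div\vu\le C\ep\|\vr\|_4^2$. By \eqref{neu},
$\|\ep\nabla\vr\|_4\le C\|\vr\vu\|_4\le C\|\vr\|_{12}$. Interpolating, we get
\begin{equation}\label{est3}
\|\ep\nabla\vr\|_3\le C\ep^{1/6}\|\vr\|_{12}\le C\big(\ep\|\pi_\ep\|_1\big)^{1/12}.
\end{equation}
This estimate is the only purpose of the artificial pressure.

\subsection{Local pressure estimates}

\begin{lem}\label{morrey}
Let $\tT\in L^1(\Omega)$ be a symmetric matrix field with $\tT\ge\pi\tI$ for a
function $\pi\ge0$. Suppose that
$\iO\tT:\nabla\vphi\le K(\|\nabla\vphi\|_{q'}+\|\vphi\|_\infty)$ for all Lipschitz
fields $\vphi$ vanishing on $\partial\Omega$. Then, for every ball $B_r$ of radius $r$,
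\[
\int_{\Omega\cap B_r}\pi\le C(K+\|\tT\|_1)\,r^\alpha .
\]
\end{lem}

\begin{proof}
Take $d\in C^2_0(\R^3)$ with $d>0$ in $\Omega$, and $d=0$, $\nabla d\ne0$ on
$\partial\Omega$. The function $e^{x_1}d$ has the same properties, and the two
gradients never vanish at the same point of $\overline\Omega$. Hence there are
$c,R\in(0,1)$ with the following property. For each $x_0\in\Omega$, one of the two
functions, again called $d$, satisfies $|\partial_id|\ge c$ in $B_R(x_0)$ for some $i$.

It suffices to treat $B_r=B_r(x_0)$ with $x_0\in\Omega$ and $r\le R$. Put
\[
A=r^{1-\alpha},\qquad t=\Big(d-\inf_{\Omega\cap B_r}d\Big)_+,\qquad
w=r+\frac{|x-x_0|^2}A,\qquad \vphi=\frac{At}{t+w}\,\nabla d .
\]
The field $\vphi$ is Lipschitz, vanishes on $\partial\Omega$, and $|\vphi|\le C$. We have
\[
\nabla\frac{At}{t+w}=G\nabla d+\mathbf h,\qquad
G=\frac{Aw}{(t+w)^2}\,1_{\{t>0\}},\qquad \mathbf h=-\frac{2t(x-x_0)}{(t+w)^2}.
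\]
Since $|x-x_0|^2\le Aw$, it follows that $|\mathbf h|^2\le4G$. The Cauchy--Schwarz
inequality for $\tT$ then gives
$|\tT\nabla d\cdot\mathbf h|\le\frac12G\,\tT\nabla d\cdot\nabla d+2|\tT|$. Therefore
\[
\tT:\nabla\vphi\ge\tfrac12G\pi|\nabla d|^2-C|\tT|,\qquad |\nabla\vphi|\le C(1+G).
\]
In $\Omega\cap B_r$ we have $0<t\le Cr$ and $r\le w\le2r$, so
$G|\nabla d|^2\ge c\,r^{-\alpha}$ there.

It remains to bound $\|G\|_{q'}$. We use $G\le A/(t+w)$. Outside $B_R(x_0)$ this
gives $G\le R^{-2}$. Inside, on $\{t>0\}$, we replace the variable $x_i$ by $t$ and
denote by $y$ the other two coordinates of $x-x_0$. As $q'>2$,
\[
\int_{\Omega\cap B_R(x_0)}G^{q'}\le C\int_{\R^2}\int_0^\infty
\frac{A^{q'}\,{\rm d}t\,{\rm d}y}{(t+r+|y|^2/A)^{q'}}
=CA^{q'+1}r^{2-q'}=Cr^{3-\alpha(q'+1)}=C.\qedhere
\]
\end{proof}

\begin{lem}\label{trace}
Let $V\ge0$ satisfy $\int_{\Omega\cap B_r}V\le Kr^\beta$ for all balls, where
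$\beta>p$. Then $\iO V|g|^{2p}\le CK\|g\|_{1,2}^{2p}$ for all $g\in W^{1,2}(\Omega)$.
\end{lem}

\begin{proof}
Extend $g$ to an element of $W^{1,2}_0(B)$, with $B$ a fixed large ball. Then
$|g(x)|\le C\int_B|\nabla g(y)|\,|x-y|^{-2}{\rm d}y$. Choose $b\in(p,\beta)$ and write
the integrand as
\[
\big(|\nabla g|^2|x-y|^{-b}\big)^{\frac1{2p}}\cdot|\nabla g|^{1-\frac1p}\cdot
|x-y|^{\frac b{2p}-2}.
\]
The last factor is square integrable because $b>p$. H\"older's inequality with
exponents $2p$, $\frac{2p}{p-1}$, $2$ gives
\[
|g(x)|^{2p}\le C\|\nabla g\|_2^{2p-2}\int_B|\nabla g(y)|^2|x-y|^{-b}\,{\rm d}y .
\]
Multiply by $V(x)$ and integrate. Since $b<\beta$, summation over dyadic shells
shows that $\iO V(x)|x-y|^{-b}{\rm d}x\le CK$.
\end{proof}

\begin{prop}\label{unif}
We have $\|\pi_\ep\|_p+\|\vr|\vu|^2\|_p+\|\vt^{m/2}\|_{1,2}+\|\tau\|_{1,2}
+\|\vr s^2\|_p\le C$.
\end{prop}

\begin{proof}
The number $N=1+\|\pi_\ep\|_p+\|\vr|\vu|^2\|_p$ is finite, and
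$\|\vr\vu\|_1\le CN^{1/2}$ because the mass is fixed. The momentum equation reads
\begin{equation}\label{mom}
\iO\tT:\nabla\vphi=\iO\tilde\tS:\nabla\vphi-\vr\vf\cdot\vphi,\qquad
\tT=\vr\vu\otimes\vu+\pi_\ep\tI,
\end{equation}
where $\tilde\tS:\nabla\vphi=\tS:\nabla\vphi+\ep(\nabla\vr\cdot\nabla\vphi)\cdot\vu$.
By \eqref{est1}--\eqref{est3}, $\|\vt\|_{3m}+\|\tilde\tS\|_q\le CN^{1/2}$.
Lemma~\ref{morrey} gives $\int_{\Omega\cap B_r}\vr^\gamma\le CNr^\alpha$, and so by
H\"older's inequality
\[
\int_{\Omega\cap B_r}\vr^p\le CN^{p/\gamma}r^\beta,\qquad \beta=3-(3-\alpha)\frac p\gamma .
\]
The second condition in \eqref{p} means that $\beta>p$. Lemma~\ref{trace} with
$V=\vr^p$ yields
\begin{equation}\label{key}
\|\vr g^2\|_p\le CN^{1/\gamma}\|g\|_{1,2}^2\qquad\text{for all }g\in W^{1,2}(\Omega).
\end{equation}
In particular, $\|\vr\|_p+\|\vr|\vu|^2\|_p\le CN^{1/\gamma}$.

By Bogovskii's theorem \cite[Section III.3]{Ga}, each $g\in L^{p'}(\Omega)$ of zero
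mean equals $\Div\vphi$ for some $\vphi\in W^{1,p'}_0(\Omega)$ with
$\|\vphi\|_{1,p'}\le C\|g\|_{p'}$. Let $\bar\pi$ be the mean of $\pi_\ep$. Then
\eqref{mom} implies
\[
\|\pi_\ep-\bar\pi\|_p\le C\big(\|\vr|\vu|^2\|_p+\|\tilde\tS\|_p+\|\vr\|_p\big)
\le C\big(N^{1/\gamma}+N^{1/2}\big).
\]
The set $\{\vr\le2M/|\Omega|\}$ fills at least half of $\Omega$, and
$\pi_\ep\le C(1+\vt)$ on it. Integrating over this set, we find
$\bar\pi\le C(1+\|\vt\|_1+\|\pi_\ep-\bar\pi\|_p)$. Altogether
$N\le C(N^{1/\gamma}+N^{1/2})$, so $N\le C$.

Now \eqref{est2} bounds $\vt^{m/2}$. Since $|\tau|\le\vt+\vt^{-1}$ on
$\partial\Omega$, the function $\tau$ is bounded in $W^{1,2}$. Finally,
$\vr s^2\le C(1+\vr^\gamma+\vr\tau^2)$, and \eqref{key} applies to $g=\tau$.
\end{proof}

\section{Limit passage $\ep\to0$}

We now attach the index $\ep$ to the approximate solutions and pass to subsequences
without further notice. A sequence is called \emph{bounded in $L^{r+}$} if it is
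bounded in $L^{\tilde r}(\Omega)$ for some $\tilde r>r$. Most limits are covered by
one observation.

\begin{lem}\label{eg}
Let matrices $a_\ep$ converge a.e.\ to a finite limit $a$, and let vectors $b_\ep$
converge weakly in $L^1$ to $b$. If $a_\ep b_\ep$ is bounded in $L^{1+}$, then
$a_\ep b_\ep\wto ab$ in $L^1$.
\end{lem}

\begin{proof}
By Egorov's theorem, outside a set of arbitrarily small measure $a$ is bounded and
$a_\ep\to a$ uniformly. So $ab$ is the only possible weak limit.
\end{proof}

\subsection{Limit passage based on a priori estimates}

By \eqref{est1}, \eqref{est3} and Proposition~\ref{unif},
\begin{equation}\label{conv}
\begin{gathered}
(\vu_\ep,\tau_\ep,Y_\ep)\to(\vu,\tau,Y)\quad\text{weakly in $W^{1,2}$ and a.e.},\qquad
\vr_\ep\wto\vr\quad\text{in }L^{p\gamma},\\
\ep\nabla\vr_\ep\to0\quad\text{in }L^3,\qquad
\ep|\nabla\tau_\ep|^{\ell-1}\to0\quad\text{in }L^{\ell'},\qquad
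\ep\vr_\ep^{12}\to0\quad\text{in }L^1 .
\end{gathered}
\end{equation}
The last limit holds because $\ep\vr_\ep^{12}$ is bounded in $L^p$ and tends to zero
in measure. Put $\vt=e^\tau$. The traces $\vt_\ep$ converge a.e.\ on
$\partial\Omega$ and are bounded in $L^{2m}(\partial\Omega)$, so they converge in
$L^1(\partial\Omega)$. H\"older's inequality and the bounds on $\tau_\ep$ and
$\vt_\ep^{m/2}$ show that $\vt_\ep$ is bounded in $W^{1,\min\{2,3m/(m+1)\}}$. The one
missing piece of information is proved in Section~\ref{strong}.

\begin{prop}\label{comp}
The pair $(\vr,\vu)$ satisfies \eqref{ren}, and $\vr_\ep\to\vr$ a.e.\ along a
subsequence.
\end{prop}

Granting this, we finish the proof of Theorem~\ref{main}. The limit clearly belongs
to the class \eqref{class} and has mass $M$.

\medskip\noindent{\bf Mass, momentum and species.}
The sequences $\vr_\ep\vu_\ep$, $\vr_\ep\vu_\ep\otimes\vu_\ep$, $\pi_\ep$ and
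$\tS_\ep$ are bounded in $L^p$. By \eqref{Fb} and $a<3m$, the fluxes $\vF_{k,\ep}$
are bounded in $L^{1+}$. Lemma~\ref{eg} identifies all their weak limits. The terms
with $\ep\nabla\vr_\ep$ disappear by \eqref{conv}, and
$|(v_\ep,\chi)_\ep|\le C(\chi,\chi)_\ep^{1/2}\to0$. This proves \eqref{wmass} and
\eqref{wmom}. From \eqref{aen} we get \eqref{wen} for $\psi\equiv1$.

\medskip\noindent{\bf Entropy inequality.}
Let $\psi\ge0$ in \eqref{aent}. We drop the nonnegative terms by which $\sigma_\ep$
exceeds $\sigma$, and apply Fatou's lemma on the boundary. By \eqref{est1},
$\|v_\ep\|_{2,2}\le C\ep^{-1/2}$ and $\|v_\ep\|_2\le C\ep^{-1/4}$. Interpolation gives
$\|v_\ep\|_{1,2}\le C\ep^{-3/8}$, and hence
\[
(v_\ep,\psi v_\ep)_\ep\ge-C\ep\|v_\ep\|_{2,2}\|v_\ep\|_{1,2}\ge-C\ep^{1/8}.
\]

Next, $\mathbf J_\ep\wto\mathbf J$ in $L^1$. Indeed, the bound on $\vr_\ep s_\ep^2$
shows that $\vr_\ep s_\ep\vu_\ep$ is bounded in $L^p$, and with \eqref{est1} it gives
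$\|\ep s_\ep\nabla\vr_\ep\|_1\le C\sqrt\ep$. The sequence
$\kappa(\vt_\ep)\nabla\tau_\ep$ is bounded in $L^{3/2}$. Since $a<3m$, the sequence
$\tau_\ep(1+\vt_\ep^{a/2})$ is bounded in $L^{2+}$, so $\tau_\ep\vF_{k,\ep}$ is
bounded in $L^{1+}$. Lemma~\ref{eg} applies to these terms. By \eqref{Fb},
$\vF_{k,\ep}/\sqrt{Y_{k,\ep}}$ is bounded in $L^{1+}$ and has a weak limit
$\tilde\vF_k$. Then $\vF_k=\sqrt{Y_k}\,\tilde\vF_k$, and
$\vF_{k,\ep}\log Y_{k,\ep}\wto\sqrt{Y_k}\log Y_k\,\tilde\vF_k=\vF_k\log Y_k$.

It remains to show that the four terms of $\sigma$ are lower semicontinuous. We use
Ioffe's theorem \cite[Theorem 5.8]{AFP}. It states that if $\Phi(y,\xi)\ge0$ is lower
semicontinuous, and convex in $\xi$, and if $y_\ep\to y$ and $\xi_\ep\wto\xi$ in
$L^1$, then $\iO\psi\Phi(y,\xi)\le\liminf\iO\psi\Phi(y_\ep,\xi_\ep)$. With
$y=(\tau,Y)$ this covers the viscous and thermal terms. For the diffusion term take
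\[
\Phi(y,\xi)=\sup_{\eta_1,\dots,\eta_n\in\R^3}\ \sum_{k,l}
\big(2Y_kD_{kl}\,\eta_k\cdot\xi_l-\Lambda_{kl}\,\eta_k\cdot\eta_l\big),
\]
a supremum of continuous functions which are affine in $\xi$. If all $Y_k$ are
positive, then $\Phi(y,\nabla Y)=\tD\nabla Y:\nabla Y$. In general
$\Phi(y,\nabla Y)\ge\tD\nabla Y:\nabla Y\ge0$ a.e., as one sees by choosing
$\eta_k=\nabla Y_k/Y_k$ where $Y_k>0$ and $\eta_k=0$ elsewhere.

For the reaction term, \eqref{om} gives $-\omega_k\log Y_k\ge CY_k^{r_0}\log Y_k$. So
$-\omega_k\log Y_k$ is bounded below and lower semicontinuous in $(\vr,\vt,Y)$, also
at $Y_k=0$. As $-\omega\cdot\zeta\ge0$ along the sequence, Fatou's lemma applies. We
obtain \eqref{went}, and the choice $\psi\equiv1$ shows that all its terms are
integrable. Thus the limit is a variational entropy solution.

\medskip\noindent{\bf Total energy balance.}
Under the additional hypotheses we have $m>1$, $\ell=3m$, $a<3m-2$, and we may take
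$p>\frac65$. Consider the terms of $\mathbf W_\ep$, with $\vj_\ep$ split into its two
parts.

The terms containing $\vr_\ep\vu_\ep$ are at most
$C(\vr_\ep|\vu_\ep|^2+\pi_\ep)|\vu_\ep|$, so they are bounded in $L^{1+}$. They
converge a.e.\ to $(\vr E+\pi)\vu$, because
$\vr H(\vr)=\frac\gamma{\gamma-1}\vr^\gamma+\frac{12}{11}\ep\vr^{12}$. The sequence
$\tS_\ep\vu_\ep$ is bounded in $L^{1+}$ since $q>\frac65$. So is $\mathbf Q_\ep$, by
\eqref{est1} and \eqref{Fb}, since $\vt_\ep^{1+m/2}$ and $\vt_\ep^{1+a/2}$ are bounded
in $L^{2+}$. Lemma~\ref{eg} identifies the limits.

By \eqref{conv}, the terms $\ep\vt_\ep|\nabla\tau_\ep|^{\ell-1}$ and
$(|\vu_\ep|^2+\vt_\ep)\ep\nabla\vr_\ep$ tend to zero in $L^1$. The last term,
$H(\vr_\ep)\ep\nabla\vr_\ep$, tends to zero in measure. Let
$\frac1r=\frac1p+\frac16<1$ and $b\in\{\gamma,12\}$. By \eqref{neu} and H\"older's
inequality,
\[
\|\vr_\ep^{b-1}\ep\nabla\vr_\ep\|_r\le C\|\vr_\ep\|_{bp}^{b-1}\|\vr_\ep\|_{bp}\|\vu_\ep\|_6
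\le C\|\vr_\ep^b\|_p .
\]
Hence $\|H(\vr_\ep)\ep\nabla\vr_\ep\|_r\le C\|\pi_\ep\|_p$, and this term also tends to
zero in $L^1$. So \eqref{aen} turns into \eqref{wen}, and the solution is a weak one.

\subsection{Strong convergence of the density}\label{strong}

We prove Proposition~\ref{comp}, using only \eqref{conv} and the uniform estimates.
By the fundamental theorem on Young measures \cite{Pe}, a subsequence of
$(\vr_\ep,\Div\vu_\ep)$ generates probability measures on $[0,\infty)\times\R$,
indexed by $x\in\Omega$. We denote the variables by $(r,\delta)$, and the mean,
variance and covariance by $\av\cdot$, $\Var$ and $\Cov$. For continuous $F$, the
theorem gives:
\begin{itemize}
\item $F(\vr_\ep,\Div\vu_\ep)\wto\av F$ in $L^1$ if this sequence is equi-integrable;
\item $\iO\av F\le\liminf\iO F(\vr_\ep,\Div\vu_\ep)$ if $F\ge0$;
\item $\vr_\ep\to\vr$ in measure if the law of $r$ is a Dirac mass for a.e.\ $x$.
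\end{itemize}
Thus $\av r=\vr$, $\av\delta=\Div\vu$ and $\av{\delta^2}\in L^1(\Omega)$. Put
\[
\Pi(r)=r^\gamma+\vt(x)r,\qquad \lambda=\tfrac43\mu(\vt)+\nu(\vt).
\]
Fix $C^1$ functions $h_k(r)$ which vanish near zero, are constant for large $r$, and
satisfy $0\le h_k'\le1$ and $h_k(r)\to r$ as $k\to\infty$.

\medskip\noindent{\bf Step 1. Effective viscous flux identity.}
We claim that, for each $h=h_k$,
\begin{equation}\label{evf}
\Cov(\Pi,h)=\lambda\Cov(\delta,h)\qquad\text{a.e.\ in }\Omega .
\end{equation}
Let $\vphi_\ep$ be the gradient of the Newtonian potential with
$\Div\vphi_\ep=1_\Omega(h(\vr_\ep)-\av h)$. By the Calder\'on--Zygmund inequality,
$\vphi_\ep\wto0$ in $W^{1,b}(\Omega)$ for all $b<\infty$, so $\vphi_\ep\to0$
uniformly. The equation $\mathcal M(\psi\vphi_\ep)=0$ with
$\psi\in C^\infty_0(\Omega)$ therefore gives
\[
\iO\psi\big(\tS_\ep:\nabla\vphi_\ep-(\vj_\ep\cdot\nabla\vphi_\ep)\cdot\vu_\ep
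-\pi_\ep\Div\vphi_\ep\big)\to0 .
\]
As $\nabla\vphi_\ep$ is symmetric,
\begin{gather*}
\tS_\ep:\nabla\vphi_\ep=\big(\tfrac43\mu+\nu\big)(\vt_\ep)\Div\vu_\ep\Div\vphi_\ep
+2\mu(\vt_\ep)Z_\ep,\\
Z_\ep:=\nabla\vu_\ep:\nabla\vphi_\ep-\Div\vu_\ep\Div\vphi_\ep
=\Div\big(\vphi_\ep\cdot\nabla\vu_\ep-\vphi_\ep\Div\vu_\ep\big).
\end{gather*}
By \eqref{cont}, also $\vj_\ep\cdot\nabla\vphi_\ep=\Div(\vphi_\ep\otimes\vj_\ep)$. Both
$Z_\ep$ and $\vj_\ep\cdot\nabla\vphi_\ep$ are thus divergences of sequences tending to
zero in $L^1$. They are bounded in $L^{1+}$, so they tend to zero weakly in $L^1$.
Their products with $\mu(\vt_\ep)$ and $\vu_\ep$, respectively, are still bounded in
$L^{1+}$, and tend weakly to zero by Lemma~\ref{eg}. By the same lemma, the two
remaining terms converge to $\iO\psi\big(\lambda\Cov(\delta,h)-\Cov(\Pi,h)\big)$.
This proves \eqref{evf}.

\medskip\noindent{\bf Step 2. Variance of the density.}
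For $r\ge\tilde r$ we have
\[
\Pi(r)-\Pi(\tilde r)\ge(r-\tilde r)^\gamma+\vt(r-\tilde r)\ge(1+\vt)(r-\tilde r)-1 .
\]
The covariance $\Cov(\Pi,h)$ is half the mean of
$(\Pi(r)-\Pi(\tilde r))(h(r)-h(\tilde r))$ over two independent copies $r,\tilde r$.
Since $0\le h'\le1$, it follows from \eqref{evf} that
\[
(1+\vt)\Var h-(\Var h)^{1/2}\le\Cov(\Pi,h)\le C(1+\vt)\av{\delta^2}^{1/2}(\Var h)^{1/2}.
\]
Hence $(\Var h_k)^{1/2}\le1+C\av{\delta^2}^{1/2}$. Letting $k\to\infty$, Fatou's lemma gives
\begin{equation}\label{var}
V:=\av{(r-\vr)^2}\le C\big(1+\av{\delta^2}\big)\in L^1(\Omega).
\end{equation}

\noindent{\bf Step 3. Renormalized continuity equation.}
Let $B\in C^2([0,\infty))$ and $\psi\in C^\infty(\overline\Omega)$. Testing
\eqref{cont} with $\psi B'(\vr_\ep)$ and integrating by parts, we get
\begin{multline}\label{aren}
\iO B(\vr_\ep)\vu_\ep\cdot\nabla\psi+\big(B(\vr_\ep)-\vr_\ep B'(\vr_\ep)\big)\Div\vu_\ep\,\psi\\
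=\ep\iO B'(\vr_\ep)\nabla\vr_\ep\cdot\nabla\psi+B''(\vr_\ep)|\nabla\vr_\ep|^2\psi .
\end{multline}
Take a smooth nonincreasing $\eta$ with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$, and set
\[
B_k(r)=\int_0^r\eta\Big(\frac{\log(1+t)}k\Big){\rm d}t,\qquad \Psi_k=B_k-rB_k',\qquad
\vr_k=\av{B_k}.
\]
Then $B_k$ is bounded, $0\le B_k'\le1$, $0\le\Psi_k\le B_k\le r$, and
$r|B_k''|\le C/k$. Moreover, $B_k\to r$ and $\Psi_k\to0$ pointwise. By \eqref{est1},
the last term of \eqref{aren} with $B=B_k$ is at most $C\|\psi\|_\infty/k$. We let
$\ep\to0$ and extend all functions by zero. This gives
\[
\Div(\vr_k\vu)=\av{\Psi_k\delta}+\mathfrak m_k\quad\text{in }\mathcal D'(\R^3),
\]
where $\mathfrak m_k$ is a measure of total variation at most $C/k$.

For $g\in L^2(\R^3)$ and $\vu\in W^{1,2}(\R^3)$, the commutator of mollification with
$g\mapsto\Div(g\vu)$ tends to zero in $L^1_{\rm loc}$ \cite[Lemma II.1]{DL}. Let $b$
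be as in \eqref{ren}. We mollify the last equation, multiply it by $\psi$ times $b'$
of the mollified $\vr_k$, and remove the mollification. As $\vr_k$ is bounded, the
result is
\[
\Big|\iO b(\vr_k)\vu\cdot\nabla\psi+\big(b(\vr_k)-\vr_kb'(\vr_k)\big)\Div\vu\,\psi
+b'(\vr_k)\av{\Psi_k\delta}\psi\Big|\le\frac Ck\|b'\|_\infty\|\psi\|_\infty .
\]
Now let $k\to\infty$, so that $\vr_k\to\vr$ a.e. Since $\av{r^2}<\infty$ a.e., we have
$\av{\Psi_k\delta}\to0$ a.e. Furthermore,
$\av{\Psi_k^2}\le\av{B_k^2}=\vr_k^2+\Var B_k\le\vr_k^2+V$. As $b'$ has compact support,
\[
|b'(\vr_k)\av{\Psi_k\delta}|\le C(b)\,(1+V)^{1/2}\av{\delta^2}^{1/2}\in L^1(\Omega)
\]
by \eqref{var}. Dominated convergence yields \eqref{ren}.

\medskip\noindent{\bf Step 4. Strong convergence.}
Define $b$ by $b(0)=0$ and $b'(r)=\int_r^\infty h_k'(t)t^{-1}{\rm d}t$. It is concave
and of class $C^2$, its derivative has compact support, and $b-rb'=h_k$. With
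$\psi\equiv1$, the identities \eqref{aren} and \eqref{ren} give
\[
\iO\av{h_k\delta}\le0,\qquad \iO h_k(\vr)\Div\vu=0 .
\]
Hence, by \eqref{evf},
\[
\iO\frac{\Cov(\Pi,h_k)}\lambda=\iO\av{h_k\delta}-\av{h_k}\Div\vu
\le\iO\big(h_k(\vr)-\av{h_k}\big)\Div\vu .
\]
The last integrand tends to zero a.e.\ as $k\to\infty$ and is dominated by
$V^{1/2}|\Div\vu|\in L^1(\Omega)$. We write the covariance on the left as in Step 2
and apply Fatou's lemma. It follows that, for a.e.\ $x$,
$(\Pi(r)-\Pi(\tilde r))(r-\tilde r)=0$ almost surely. Since $\Pi$ is strictly
increasing, the law of $r$ is a Dirac mass. Thus $\vr_\ep\to\vr$ in measure. This
proves Proposition~\ref{comp}, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}\small

\bibitem{Ad} D.R. Adams, Traces of potentials arising from translation invariant
operators, Ann. Scuola Norm. Sup. Pisa 25 (1971), 203--217.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation
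and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BN} J. B\v rezina, A. Novotn\'y, On weak solutions of steady Navier--Stokes
equations for monatomic gas, Comment. Math. Univ. Carolin. 49 (2008), 611--632.

\bibitem{BJPZ} M. Bul\'\i\v cek, A. J\"ungel, M. Pokorn\'y, N. Zamponi, Existence
analysis of a stationary compressible fluid model for heat-conducting and chemically
reacting mixtures, arXiv:2001.06082.

\bibitem{DL} R.J. DiPerna, P.-L. Lions, Ordinary differential equations, transport
theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{DV} J. Droniou, J.-L. V\'azquez, Noncoercive convection--diffusion elliptic
problems with Neumann boundary conditions, Calc. Var. PDE 34 (2009), 413--434.

\bibitem{Fe} E. Feireisl, On compactness of solutions to the compressible isentropic
Navier--Stokes equations when the density is not square integrable, Comment. Math.
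Univ. Carolin. 42 (2001), 83--98.

\bibitem{FV} E. Feireisl, A. Vasseur, New perspectives in fluid dynamics: mathematical
analysis of a model proposed by Howard Brenner, in \emph{New Directions in
Mathematical Fluid Mechanics}, Birkh\"auser, 2010.

\bibitem{FSW} J. Frehse, M. Steinhauer, W. Weigant, The Dirichlet problem for steady
viscous compressible flow in three dimensions, J. Math. Pures Appl. 97 (2012), 85--97.

\bibitem{Ga} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GPZ} V. Giovangigli, M. Pokorn\'y, E. Zatorska, On the steady flow of reactive
gaseous mixture, Analysis (Berlin) 35 (2015), 319--341.

\bibitem{GP} Z. Guo, M. Pokorn\'y, Steady compressible Navier--Stokes--Fourier system
with general temperature dependent viscosities and hard sphere pressure law,
arXiv:2606.04809.

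\bibitem{Ju} A. J\"ungel, The boundedness-by-entropy method for cross-diffusion systems,
Nonlinearity 28 (2015), 1963--2001.

\bibitem{KPPS} O. Kreml, T. Piasecki, M. Pokorn\'y, E. Sk\v r\'\i\v sovsk\'y, Steady
compressible Navier--Stokes--Fourier system with general temperature dependent
viscosities I: density estimates based on Bogovskii operator, arXiv:2501.14501.

\bibitem{JLL} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires}, Dunod, 1969.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2}, Oxford
University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak
solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.

\bibitem{MPZ} P.B. Mucha, M. Pokorn\'y, E. Zatorska, Existence of stationary weak
solutions for the heat conducting flows, arXiv:1511.06521.

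\bibitem{NP1} A. Novotn\'y, M. Pokorn\'y, Steady compressible Navier--Stokes--Fourier
system for monoatomic gas and its generalizations, J. Differential Equations 251
(2011), 270--315.

\bibitem{NP2} A. Novotn\'y, M. Pokorn\'y, Weak and variational solutions to steady
equations for compressible heat conducting fluids, SIAM J. Math. Anal. 43 (2011),
1158--1188.

\bibitem{Pe} P. Pedregal, \emph{Parametrized Measures and Variational Principles},
Birkh\"auser, 1997, Chapter 6.

\bibitem{PP} T. Piasecki, M. Pokorn\'y, Weak and variational entropy solutions to the
system describing steady flow of a compressible reactive mixture, arXiv:1612.05443.

\bibitem{PP2} T. Piasecki, M. Pokorn\'y, On steady solutions to a model of chemically
reacting heat conducting compressible mixture with slip boundary conditions,
arXiv:1709.06886.

\bibitem{PS} P. Plotnikov, J. Soko\l owski, \emph{Compressible Navier--Stokes Equations.
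Theory and Shape Optimization}, Birkh\"auser, 2012.

\bibitem{PW} P.I. Plotnikov, W. Weigant, Steady 3D viscous compressible flows with
adiabatic exponent $\gamma\in(1,\infty)$, arXiv:1312.5829.

\end{thebibliography}
\end{document}
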